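\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gH}{\mathfrak{h}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bU}{\mathbb{U}}

\title[Sharp criteria for bosonic diagonalization]{Sharp criteria and optimal bounds for diagonalization by bosonic Bogoliubov transformations}
\author{Claude}
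\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the diagonalization theorem of Nam, Napi\'orkowski and Solovej for the positive block operator $\cA$ of a bosonic quadratic Hamiltonian. We replace their relative bound on the pairing operator by a much weaker summability condition on the off-diagonal part of $\cA^{it}$, and show that this condition is the exact threshold. For every $1<p<\infty$ we characterize, without further hypotheses, when $\cA$ is diagonalized by a transformation whose off-diagonal block lies in the Schatten class $\gS_p$. We also find the optimal form of their implementability bound: the commutative case is extremal, and it is the only case of equality.
\end{abstract}

\maketitle

\section{Introduction}

A bosonic quadratic Hamiltonian is solved by finding a Bogoliubov transformation which removes its pairing term. With infinitely many degrees of freedom such a transformation need not exist, and if it exists it need not act on Fock space. Nam, Napi\'orkowski and Solovej \cite{NNS} gave sufficient conditions for both properties, which are also necessary when the one-body operators commute. The purpose of this paper is to find sharp conditions and sharp bounds without commutativity.

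\subsection{Block operators}
Let $\gH$ be a separable complex Hilbert space and let $J:\gH\to\gH^*$ be the canonical anti-unitary. On $\gH\oplus\gH^*$ we consider
$$
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\cJ=\begin{pmatrix}0&J^*\\J&0\end{pmatrix},\qquad
\cA=\begin{pmatrix}h&k^*\\k&JhJ^*\end{pmatrix}.
$$
The last operator encodes the quadratic Hamiltonian with one-body energy $h>0$ and pairing operator $k:\gH\to\gH^*$, where $k^*=J^*kJ^*$. More generally, a \emph{positive block operator} will mean any self-adjoint operator $\cA>0$ on $\gH\oplus\gH^*$ with $\cJ\cA\cJ=\cA$. Here $\cA>0$ means non-negative and injective, so both $\cA$ and $\cA^{-1}$ may be unbounded.

The singular values of a bounded operator are $s_n(T)=\inf\{\|T-F\|:\rank F<n\}$, and $s(T)$ denotes their sequence. The Schatten class $\gS_p$ has norm $\|T\|_p=\|s(T)\|_{\ell^p}$. For non-increasing sequences, $x\prec_w y$ means that $\sum_{j\le n}x_j\le\sum_{j\le n}y_j$ for all $n$.

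\subsection{Bogoliubov transformations}
A Bogoliubov transformation is a bounded operator
$$
\cV=\begin{pmatrix}U&J^*VJ^*\\V&JUJ^*\end{pmatrix}
\qquad\text{with}\qquad \cV^*S\cV=S=\cV S\cV^*.
$$
The block form expresses that $\cV$ commutes with $\cJ$. We call $\cA$ \emph{diagonalizable} if $\cV\cA\cV^*=\xi\oplus J\xi J^*$ for such a $\cV$ and a self-adjoint $\xi>0$. The operator $V^*V$ then depends only on $\cA$ (Lemma \ref{lem:M}).

By Shale's theorem \cite{Shale}, $\cV$ is implemented by a unitary $\bU_\cV$ on Fock space exactly when $V\in\gS_2$. In that case $\bU_\cV^*\,{\rm d}\Gamma(\xi)\,\bU_\cV$ is a renormalized version of the quadratic Hamiltonian, and the expected number of particles in its ground state is $\Tr(V^*V)$; see \cite[Section 2]{NNS}.

\subsection{Known conditions}
The problem originates with Bogoliubov \cite{Bog}, and in finite dimensions it is solved by Williamson's theorem \cite{Wil}. Friedrichs \cite{Fri} and Berezin \cite{Ber} treated bounded operators with a spectral gap. Bach and Bru \cite{BB} removed the gap under Hilbert--Schmidt conditions on $k$.

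The result of \cite{NNS} is stated in terms of $G=h^{-1/2}J^*kh^{-1/2}$. We read the hypothesis $\|G\|<1$ in the usual sense of forms: $\cA$ is the operator of the closed form
\begin{equation}\label{eq:form}
\big\langle\cA_0^{1/2}f,(1+\cG)\cA_0^{1/2}f\big\rangle,\qquad
\cA_0=h\oplus JhJ^*,\quad \cG=\begin{pmatrix}0&(JG)^*\\JG&0\end{pmatrix}.
\end{equation}
We write $s_n(G)$ for $s_n(JG)$. According to \cite[Theorem 1]{NNS}, if $\|G\|<1$, then $\cA$ is diagonalizable and
\begin{equation}\label{eq:NNS}
\|\cV\|\le\Big(\frac{1+\|G\|}{1-\|G\|}\Big)^{1/4},\qquad
\|V\|_2\le\frac{2}{1-\|G\|}\,\|G\|_2 .
\end{equation}
Derezi\'nski \cite{Der} showed under the same hypothesis that $\cV$ can be chosen positive; see also the review \cite{Nap}. Later work includes explicit diagonalizations of particular models \cite{MSU,Gam} and implementation on extensions of Fock space \cite{Lill}.

Diagonalizability makes $S\cA$ similar to a self-adjoint operator, which links the problem to critical points of positive operators in Krein spaces. \'Curgus \cite{Cur} characterized the regularity of the critical point at infinity by the existence of an auxiliary domain-preserving operator. His criterion applies, for instance, when $S$ preserves the domain of a positive power of $\cA$. Singular critical points do occur \cite{CGL}.

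The following example shows that $G$ can be a poor measure of the size of $V$, and it suggests a better one.

\begin{example}[Rotated oscillators]
Let $a,b$ be real positive definite matrices. Let $\cA(a,b)$ be the block operator with $h=(a+b)/2$ and $k=(a-b)/2$, where $J$ is complex conjugation. After the change of basis $(f,g)\mapsto(f+g,f-g)/\sqrt2$, it becomes $a\oplus b$, and $S$ exchanges the two summands. By Lemma \ref{lem:M} below,
\begin{equation}\label{eq:ab}
\cV^*\cV=m\oplus m^{-1},\qquad\text{where } m>0,\quad mam=b.
\end{equation}
If $b=u^Tau$ with $u$ orthogonal, the singular values of $[S,\cA^{it}]$ are those of $[u,a^{it}]$, each taken twice.

Let $a=\diag(e^\lambda,e^{-\lambda})$ with $\lambda>0$, and let $u$ be the rotation by $\theta\in[0,\pi/2]$. Then $m=(a^{-1}+b)/\sqrt{\det(a^{-1}+b)}$. Each of $G$, $V$ and $[S,\cA^{it}]$ is a multiple of an isometry, and
\begin{equation}\label{eq:example}
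\begin{gathered}
\frac1{1-\|G\|^2}=1+\sin^2\theta\sinh^2\lambda,\qquad
1+2\|V\|^2=\frac1{\sqrt{1-\sin^2\theta\tanh^2\lambda}},\\
\|[S,\cA^{it}]\|=2\sin\theta\,|\sin\lambda t|.
\end{gathered}
\end{equation}
The direct sum of these operators with $\theta_j=1/j$ and $\lambda_j=j^2$ is diagonalizable with $V\in\gS_2$, although $s_n(G)=1$ for every $n$. The commutator $[S,\cA^{it}]$, on the other hand, is Hilbert--Schmidt.
\end{example}

We will show that this commutator, which measures the off-diagonal part of $\cA^{it}$, governs the general case.

\section{Main results}

Our first theorem assumes no relative bound on $k$. For a positive block operator we put
$$
\omega_n:=\sup_{|t|\le1/n}s_n\big([S,\cA^{it}]\big),\qquad n\ge1.
$$

\begin{theorem}[Diagonalization of positive block operators]\label{thm:main}
Let $\cA$ be any positive block operator.

\smallskip\noindent{\rm(i) (Existence).} The operator $\cA$ is diagonalizable if
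\begin{equation}\label{eq:DM}
\sum_{n\ge1}\frac{\omega_n}{n}<\infty.
\end{equation}

\noindent{\rm(ii) (Schatten classes).} Let $1<p<\infty$. Then $\cA$ is diagonalizable with $V\in\gS_p$ if and only if $[S,\cA^{it}]\in\gS_p$ for all $t\in\R$. In this case $\beta_p:=\sup_{|t|\le1}\|[S,\cA^{it}]\|_p$ is finite and
\begin{equation}\label{eq:two-sided}
C_p^{-1}\|\cV\|^{-1}\beta_p\le\|V\|_p\le C_p\|\cV\|^2\beta_p,
\end{equation}
where $C_p$ depends only on $p$.
\end{theorem}

The second theorem gives the optimal form of \eqref{eq:NNS}.

\begin{theorem}[Optimal bounds]\label{thm:bounds}
Let $\cA$ be a positive block operator.

\smallskip\noindent{\rm(i)} Assume that $S$ preserves $D(\log\cA)$ and that the off-diagonal block $\ell:\gH\to\gH^*$ of $\log\cA$ is bounded. Then $\cA$ is diagonalizable and
\begin{equation}\label{eq:maj1}
2\arsinh s(V)\prec_w s(\ell).
\end{equation}

\noindent{\rm(ii)} If $\|G\|<1$, then the assumptions of {\rm(i)} hold and
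\begin{equation}\label{eq:maj2}
s(\ell)\prec_w\artanh s(G).
\end{equation}

\noindent{\rm(iii)} If $\|G\|<1$ and $G$ is Hilbert--Schmidt, then
\begin{equation}\label{eq:sharp}
\Tr(V^*V)\le\frac12\Tr\Big(\frac1{\sqrt{1-G^*G}}-1\Big).
\end{equation}
Equality holds if and only if $G$ commutes with the spectral projections of $h$.
\end{theorem}

The third theorem shows that Theorem \ref{thm:main} is sharp.

\begin{theorem}[Sharpness]\label{thm:sharp}\leavevmode

\smallskip\noindent{\rm(i)} Let $\eps_n>0$ be any non-increasing sequence with $\sum\eps_n/n=\infty$. There is a non-diagonalizable positive block operator with $s_n([S,\cA^{it}])\le\eps_n$ for all $n$ and $t$.

\smallskip\noindent{\rm(ii)} Let $\rho$ be continuous, concave and non-decreasing on $[0,\infty)$, with $\rho(0)=0$ and $\int_0^1\rho(t)\,dt/t=\infty$. There is a non-diagonalizable positive block operator with $\|[S,\cA^{it}]\|\le\rho(|t|)$ for all $t$.

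\smallskip\noindent{\rm(iii)} There is a diagonalizable $\cA$ with $\sup_t\|[S,\cA^{it}]\|_1<\infty$ and $V\notin\gS_1$.

\smallskip\noindent{\rm(iv)} There are two positive block operators with the same numbers $s_n([S,\cA^{it}])$ for all $n$ and $t$, of which exactly one is diagonalizable.

\smallskip\noindent In all four parts $h$ and $k$ can be chosen trace class.
\end{theorem}

We add some comments on these statements.

$\bullet$ Condition \eqref{eq:DM} holds if $\|[S,\cA^{it}]\|\le\rho(|t|)$ for a non-decreasing $\rho$ satisfying Dini's condition $\int_0^1\rho(t)\,dt/t<\infty$. It also holds if $s_n([S,\cA^{it}])\le\eps_n$ for $|t|\le1$, with Macaev's condition $\sum\eps_n/n<\infty$. By Theorem \ref{thm:sharp}, each of these two special cases is already sharp.

$\bullet$ Under the assumptions of Theorem \ref{thm:bounds}(i), Duhamel's formula gives $\|[S,\cA^{it}]\|_p\le4|t|\,\|\ell\|_p$ for $1\le p\le\infty$. So $\|G\|<1$ implies $\omega_n=O(1/n)$, whereas $\omega_n=O((\log n)^{-1-\eps})$ is enough for \eqref{eq:DM}.

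$\bullet$ Condition \eqref{eq:DM} is not necessary for existence alone. By Theorem \ref{thm:sharp}(iv), no condition on the singular values of $[S,\cA^{it}]$ can be both necessary and sufficient for it.

$\bullet$ For $p=2$, Theorem \ref{thm:main}(ii) characterizes diagonalization by an implementable transformation. The range $1<p<\infty$ is the full one. The equivalence fails for the trace class by Theorem \ref{thm:sharp}(iii), and for the compact and the bounded operators by Theorem \ref{thm:sharp}(i) with $\eps_n=1/\log(n+1)$.

$\bullet$ For every $G$, the choice $h=1$ gives equality in \eqref{eq:maj1} and \eqref{eq:maj2}. Hence, for given $G$, the commutative case maximizes every unitarily invariant norm of $V$. The first partial sums recover the bound on $\|\cV\|$ in \eqref{eq:NNS}. From \eqref{eq:sharp} we get
$$
\|V\|_2^2\le\frac{\|G\|_2^2}{2\sqrt{1-\|G\|^2}\,\big(1+\sqrt{1-\|G\|^2}\big)},
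$$
with the best constant for each value of $\|G\|$. In particular, the singularity $(1-\|G\|)^{-1}$ in \eqref{eq:NNS} improves to $(1-\|G\|)^{-1/4}$.

\subsection*{Sketch of the proof}
As in \cite{NNS,Der}, we study $M=\cV^*\cV$. It solves $M\cA M=S\cA S$, so it is a geometric mean of operators; the same mean is used for Gaussian states in \cite{LHAW}.

In the spectral representation of $\cA$, the operators $MS$ and $SM$ are almost triangular, in opposite directions. Under \eqref{eq:DM}, a smoothed triangular truncation almost commutes with multiplication by $S$. The identity $(MS)S=S(SM)$ then forces a bound on $\|M\|$. This combines two classical mechanisms, Dini's test for conjugate functions and the Gohberg--Krein--Macaev theory of triangular truncation \cite{GK}. Once $M$ is known to be bounded, the Schatten estimates follow from linear equations.

For matrices, \eqref{eq:maj1} and \eqref{eq:maj2} reduce to the Ando--Hiai inequality \cite{AH} and to the exponential metric increasing property \cite{Bha}. Our contribution there is this reduction, the passage to unbounded operators and the case of equality.

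\medskip\noindent\textbf{Organization of the paper.} Section \ref{sec:prelim} collects the tools. Theorem \ref{thm:main} is proved in Sections \ref{sec:exist} and \ref{sec:schatten}, Theorem \ref{thm:bounds} in Section \ref{sec:bounds}, and Theorem \ref{thm:sharp} in Section \ref{sec:counter}. Two abstract lemmas are proved in the Appendix.

\section{The diagonalization equation}\label{sec:prelim}

From now on $\cA'=S\cA S$, $L=\log\cA$ and $L'=SLS$, and $C$ denotes universal constants. We will use Ky Fan's formula
\begin{equation}\label{eq:KyFan}
\sum_{j\le n}s_j(T)=\sup\big\{|\Tr(WT)|:\|W\|\le1,\ \rank W\le n\big\}.
\end{equation}
It shows that these sums, like the Schatten norms, are weakly lower semicontinuous and obey the triangle inequality for weak integrals.

An operator $M$ is called \emph{uniformly positive} if $c\le M\le c^{-1}$ for some $c>0$. For self-adjoint $A,B>0$, the inequality $MAM\le B$ means that $M$ maps $D(B^{1/2})$ into $D(A^{1/2})$ and $\|A^{1/2}Mf\|\le\|B^{1/2}f\|$. The next lemma is proved in the Appendix.

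\begin{lemma}[Comparison]\label{lem:comp}
Let $A,B>0$ be self-adjoint and let $M,N$ be uniformly positive. If $MAM\le B$ and $NBN\le A$, then $N\le M^{-1}$.
\end{lemma}

\begin{lemma}[Diagonalization equation]\label{lem:M}
A positive block operator $\cA$ is diagonalizable if and only if
\begin{equation}\label{eq:M}
M\cA M=\cA'
\end{equation}
has a uniformly positive solution. This solution is unique, it satisfies $SMS=M^{-1}$, and it equals $\cV^*\cV$ for every diagonalizing $\cV$. Moreover,
\begin{equation}\label{eq:R}
R:=\log M=\begin{pmatrix}0&r^*\\r&0\end{pmatrix},\qquad |V|=\sinh(|r|/2).
\end{equation}
\end{lemma}

\begin{proof}
A Bogoliubov transformation satisfies $S\cV S=(\cV^*)^{-1}$. Hence $\cV\cA\cV^*$ commutes with $S$ if and only if $\cV^*\cV$ solves \eqref{eq:M}. Since $\cV\cA\cV^*$ is a positive block operator, it commutes with $S$ exactly when it has the form $\xi\oplus J\xi J^*$.

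If $M_1,M_2$ are solutions, Lemma \ref{lem:comp} gives $M_2^{-1}\le M_1^{-1}$, and $M_1=M_2$ by symmetry. If $M$ is a solution, then so are $SM^{-1}S$ and $\cJ M\cJ$. Both therefore equal $M$, so $M^{1/2}$ is a Bogoliubov transformation, and it diagonalizes $\cA$. Finally, $SRS=-R$, and the upper left block of $M$ is $\cosh|r|=U^*U+V^*V=1+2V^*V$.
\end{proof}

If $L$ is bounded, the solution exists and is given by the formula of \cite{NNS},
\begin{equation}\label{eq:explicit}
M=\cA^{-1/2}|B|\cA^{-1/2},\qquad B=\cA^{1/2}S\cA^{1/2}.
\end{equation}
We reach the general case by approximation.

\begin{lemma}[Approximation]\label{lem:approx}
Let $\cA_\nu=e^{L_\nu}$ be positive block operators such that each $L_\nu$ is bounded and $L_\nu\to L$ in the strong resolvent sense. Let $M_\nu$ be given by \eqref{eq:explicit}. If $\sup_\nu\|M_\nu\|<\infty$, then $\cA$ is diagonalizable and $M_\nu\to M$ strongly.
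\end{lemma}

\begin{proof}
Along a subsequence, $M_\nu\to M$ and $M_\nu^{-1}=SM_\nu S\to N:=SMS$ weakly. Both limits are uniformly positive. Let $\chi_1,\chi_2\in C_c(\R)$ with $0\le\chi_1\le1$, and let $f=\chi_2(L')f$. By \eqref{eq:M},
$$
\|\chi_1(L_\nu)e^{L_\nu/2}M_\nu\chi_2(L_\nu')f\|\le\|e^{L_\nu'/2}\chi_2(L_\nu')f\|.
$$
Bounded continuous functions of $L_\nu$ and $L_\nu'$ converge strongly, so $\|\chi_1(L)e^{L/2}Mf\|\le\|e^{L'/2}f\|$. The vectors $f$ considered here form a core for $e^{L'/2}$. Letting $\chi_1\uparrow1$ we obtain $M\cA M\le\cA'$, and conjugation by $S$ gives $N\cA'N\le\cA$. Thus $N\le M^{-1}$ by Lemma \ref{lem:comp}. On the other hand,
$$
0\le(M_\nu-M)M_\nu^{-1}(M_\nu-M)\to MNM-M\quad\text{weakly}.
$$
Therefore $N=M^{-1}$ and $M_\nu\to M$ strongly. The two form inequalities now give \eqref{eq:M}. By uniqueness the whole sequence converges.
\end{proof}

We also need two standard bounds from the theory of double operator integrals \cite{BS}. Let $L_1,L_2$ be bounded self-adjoint operators, possibly on different spaces, and put $\delta Y=L_1Y-YL_2$. The maps $e^{it\delta}Y=e^{itL_1}Ye^{-itL_2}$ are isometries, so $\delta$ has real spectrum on each $\gS_p$ and on the bounded operators. The holomorphic functional calculus thus defines $\mu(\delta)$ for every function $\mu$ analytic near $\R$.

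\begin{lemma}[Multipliers]\label{lem:mult}
Let $\mu$ be analytic near $\R$.

\noindent{\rm(i)} If $\mu(x)=\int e^{itx}\widehat\mu(t)\,dt$ on $\R$ with $\widehat\mu\in L^1$, then $\|\mu(\delta)Y\|_p\le\|\widehat\mu\|_{L^1}\|Y\|_p$ for $1\le p\le\infty$.

\noindent{\rm(ii)} If $\mu:\R\to[0,1]$ is decreasing, then $\|\mu(\delta)Y\|_p\le C\frac{p^2}{p-1}\|Y\|_p$ for $1<p<\infty$.
\end{lemma}

A proof is included in the Appendix.

\section{Diagonalization of block operators: existence}\label{sec:exist}

For a bounded operator $Y$ we define
$$
\Lip(Y)=\sup_{t\ne0}\frac{\|[\cA^{it},Y]\|}{|t|},\qquad
\Phi_nY=n\int_0^{1/n}\cA^{it}Y\cA^{-it}\,dt.
$$
The average $\Phi_n$ does not increase $\|\cdot\|$, $\|\cdot\|_2$ or $\Lip$, and
\begin{equation}\label{eq:Phi}
\Lip(\Phi_nY)\le2n\|Y\|,\qquad\|Y-\Phi_nY\|\le n^{-1}\Lip(Y).
\end{equation}
If $L$ is bounded, then $\Lip(Y)=\|[L,Y]\|$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
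In the first two steps $L$ is bounded, and no constant depends on it.

\medskip\noindent{\bf Step 1.} We derive an a priori bound on $M$. Let $\delta Y=[L,Y]$. For $\tau\ge1$ put
\begin{equation}\label{eq:mu}
\mu_\tau(x)=\frac1{\sqrt{2\pi}}\int_{x/\tau}^\infty e^{-y^2/2}dy
=\frac12-\frac1{2\pi i}\int_\R(e^{itx}-1)e^{-\tau^2t^2/2}\,\frac{dt}t
\end{equation}
and $\Pi=\mu_\tau(\delta)$. The second formula holds for all complex $x$, so it may be applied to $\delta$. Let $|Y|_\tau$ be the least constant such that
$$
\max\big\{\|\Pi(YZ)-Y\Pi(Z)\|,\ \|\Pi(ZY)-\Pi(Z)Y\|\big\}\le|Y|_\tau\big(\|Z\|+\|\Pi(Z)\|\big)
$$
for all bounded $Z$. This is a seminorm, and it is norm continuous because $\Pi$ is bounded. We claim that
\begin{equation}\label{eq:apriori}
|S|_\tau\le1/8\quad\Longrightarrow\quad\|M\|\le4K_\tau,
\end{equation}
where $K_\tau$ is the constant of Lemma \ref{lem:mult}(i) for the Schwartz function $e^{x/2}\mu_\tau(x)$.

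By \eqref{eq:explicit}, $W:=\cA^{1/2}MS\cA^{-1/2}=|B|B^{-1}$ is a self-adjoint unitary. Thus $MS=e^{-\delta/2}W$ and, taking adjoints, $SM=e^{\delta/2}W$. Since $1-\mu_\tau(x)=\mu_\tau(-x)$, Lemma \ref{lem:mult}(i) gives
$$
\|\Pi(SM)\|\le K_\tau,\qquad\|MS-\Pi(MS)\|\le K_\tau.
$$
Now compare $\Pi(M)$ with $\Pi(MS)S$ and with $S\,\Pi(SM)$. If $|S|_\tau\le1/8$, we find
$$
\|M\|-K_\tau\le\|\Pi(MS)\|\le K_\tau+\tfrac18\big(2\|M\|+K_\tau\big)+\tfrac18\big(\|M\|+K_\tau\big),
$$
which proves \eqref{eq:apriori}.

\medskip\noindent{\bf Step 2.} We estimate the seminorm. By \eqref{eq:mu},
$$
\Pi(YZ)-Y\Pi(Z)=-\frac1{2\pi i}\int_\R(e^{it\delta}Y-Y)(e^{it\delta}Z)\,e^{-\tau^2t^2/2}\,\frac{dt}t,
$$
and likewise in the other order. As $\|e^{it\delta}Y-Y\|\le\min\{2\|Y\|,|t|\Lip(Y)\}$, it follows that for $n\ge2$
\begin{equation}\label{eq:E1}
|Y|_\tau\le\tau^{-1}\Lip(Y),\qquad |Y|_\tau\le C\log n\,\big(\|Y\|+n^{-1}\Lip(Y)\big).
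\end{equation}
For $p\ge2$, Lemma \ref{lem:mult}(ii) bounds $\|\Pi(YZ)\|$ and $\|\Pi(ZY)\|$ by $Cp\|Y\|_p\|Z\|$. Hence $|Y|_\tau\le Cp\|Y\|_p\le Cp\|Y\|^{1-2/p}\|Y\|_2^{2/p}$. The choice $p=2+\log n$ gives
\begin{equation}\label{eq:E2}
|Y|_\tau\le C\log n\,\big(\|Y\|+n^{-1}\|Y\|_2\big).
\end{equation}
These bounds can be combined: if $Y=X+F$, then
\begin{equation}\label{eq:E3}
|Y|_\tau\le C\eta\log n,\qquad\eta:=\|Y\|+n^{-1}\Lip(X)+n^{-1}\|F\|_2.
\end{equation}
Indeed, write $Y=\widetilde X+\widetilde F$ with $\widetilde X=\Phi_nY+X-\Phi_nX$ and $\widetilde F=F-\Phi_nF$. By \eqref{eq:Phi}, $\|\widetilde X\|\le\eta$ and $\Lip(\widetilde X)\le2n\eta$. Also $\|\widetilde F\|=\|Y-\widetilde X\|\le2\eta$ and $\|\widetilde F\|_2\le2n\eta$. It remains to apply \eqref{eq:E1} to $\widetilde X$ and \eqref{eq:E2} to $\widetilde F$.

\medskip\noindent{\bf Step 3.} Now let $\cA$ be any positive block operator satisfying \eqref{eq:DM}. We decompose $S$. The operator $S-\Phi_nS$ is the average of $[S,\cA^{it}]\cA^{-it}$ over $0\le t\le1/n$. By \eqref{eq:KyFan},
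$$
n^2s_{n^2}(S-\Phi_nS)\le\sum_{i\le n^2}s_i(S-\Phi_nS)\le2n+n^2\omega_n.
$$
Put $n_j=2^{2^j}$, $\eps_j=\omega_{n_j}+3/n_j$ and $X_j=\Phi_{n_j}S$. Then there is an operator $F_j$ of rank less than $n_j^2$ such that
$$
S_j:=X_j+F_j\quad\text{satisfies}\quad\|S-S_j\|\le\eps_j.
$$
Since $\|F_j\|\le2+\eps_j\le6$, we have
\begin{equation}\label{eq:pieces}
\Lip(X_j)\le2n_j,\qquad\|F_j\|_2\le6n_j.
\end{equation}
The sequence $\omega_n$ is non-increasing, and $\sum_{n_{j-1}<n\le n_j}1/n\ge2^j/C$. Therefore \eqref{eq:DM} implies $\sum_j2^j\eps_j<\infty$.

\medskip\noindent{\bf Step 4.} Let $L_\nu=\nu\sin(L/\nu)$. These bounded operators commute with $\cJ$ and converge to $L$ in the strong resolvent sense. Writing the sine in terms of $\cA^{\pm i/\nu}$, we see that $\|[L_\nu,Y]\|\le\Lip(Y)$. Hence \eqref{eq:E1}--\eqref{eq:E3} hold for the seminorm $|\cdot|_{\tau,\nu}$ built from $L_\nu$, with $\Lip$ still referring to $\cA$.

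We apply \eqref{eq:E3} to $S_{j+1}-S_j$ with $n=n_{j+2}=n_{j+1}^2$. By \eqref{eq:pieces},
$$
|S_{j+1}-S_j|_{\tau,\nu}\le C2^j\big(2\eps_j+16/n_{j+1}\big)\le C2^j\eps_j.
$$
For any $j$ and $n$ we may write $S=(S-S_j)+(F_j-\Phi_nF_j)+(X_j+\Phi_nF_j)$. Since $S_j\to S$ in norm, we obtain
$$
|S|_{\tau,\nu}\le C\sum_{i\ge j}2^i\eps_i+C\|F_j-\Phi_nF_j\|_2+\tau^{-1}\Lip(X_j+\Phi_nF_j).
$$
Choose $j$ so that the first term is at most $1/24$. Next choose $n$ so that the second term is at most $1/24$, which is possible because $t\mapsto\cA^{it}F_j\cA^{-it}$ is continuous in $\gS_2$. Finally choose $\tau$ so that the third term is at most $1/24$. None of these choices depends on $\nu$. By \eqref{eq:apriori}, $\|M_\nu\|\le4K_\tau$ for all $\nu$, and Lemma \ref{lem:approx} completes the proof.
\end{proof}

\section{Diagonalization of block operators: Schatten classes}\label{sec:schatten}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
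Put
$$
q(t)=\|[S,\cA^{it}]\|_p=\|e^{itL}e^{-itL'}-1\|_p,\qquad\mu(x)=\frac1{1+e^x}.
$$

\noindent{\bf Step 1.} Assume that $q(t)<\infty$ for all $t$. The function $q$ is even, subadditive and lower semicontinuous. By Baire's theorem it is bounded on some interval, hence near $0$. So $\beta_p<\infty$ and $q(t)\le\beta_p(1+|t|)$. In particular $\omega_n\le\beta_pn^{-1/p}$, and $\cA$ is diagonalizable by part (i).

Let $\gamma(z)=\pi^{-1/2}e^{-z^2}$ and define the weak integrals
$$
T_1=\int_\R\gamma(t)\,e^{itL}e^{-itL'}dt,\qquad T_2=\int_\R\gamma(t+i)\,e^{itL}e^{-itL'}dt.
$$
Both weights have integral $1$, so $\|T_j-1\|_p\le C\beta_p$. Moreover,
\begin{equation}\label{eq:T}
\langle\cA f,T_1g\rangle=\langle f,T_2\cA'g\rangle,\qquad f\in D(\cA),\ g\in D(\cA').
\end{equation}
For $f$ and $g$ with compact spectral support with respect to $L$ and $L'$, this follows by shifting the contour. Such vectors form cores, so \eqref{eq:T} holds in general.

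\medskip\noindent{\bf Step 2.} We bound $V$. The operator $\cD=M^{1/2}\cA M^{1/2}=M^{-1/2}\cA'M^{-1/2}$ commutes with $S$. Taking $f\in M^{1/2}D(\cD)$ and $g\in M^{-1/2}D(\cD)$ in \eqref{eq:T}, we find
$$
\cD\,M^{-1/2}T_1M^{-1/2}=M^{1/2}T_2M^{1/2}\,\cD
$$
as forms on $D(\cD)$. The off-diagonal part of $M^{\pm1}$ is $\pm Y$, where $Y=\sinh R$. Let $E_1$ and $E_2$ be the off-diagonal parts of $M^{-1/2}(T_1-1)M^{-1/2}$ and $M^{1/2}(T_2-1)M^{1/2}$. Then
$$
\cD(E_1-Y)=(E_2+Y)\cD,\qquad\|E_j\|_p\le C\|M\|\beta_p.
$$
Let $P$ be the spectral projection of $\log\cD$ for $[-n,n]$, and let $\delta$ be the commutator with $\log\cD$ on its range. Compressing the last identity gives $e^\delta\big(P(E_1-Y)P\big)=P(E_2+Y)P$, that is,
$$
PYP=PE_1P-\mu(\delta)\big(P(E_1+E_2)P\big).
$$
By Lemma \ref{lem:mult}(ii), $\|PYP\|_p\le C_p\|M\|\beta_p$. Let $n\to\infty$. Since $\|V\|_p\le\|Y\|_p$ by \eqref{eq:R} and $\|M\|=\|\cV\|^2$, we obtain the upper bound in \eqref{eq:two-sided}.

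\medskip\noindent{\bf Step 3.} Conversely, let $\cA$ be diagonalizable with $V\in\gS_p$. From $M^{\pm1}-1=\pm2M^{\pm1/2}\sinh(R/2)$ we get
\begin{equation}\label{eq:M-1}
\|M^{\pm1}-1\|_p\le4\|\cV\|\,\|V\|_p.
\end{equation}
Now let $P,P'$ be the spectral projections of $L,L'$ for $[-n,n]$. Let $\delta Z=LZ-ZL'$ act on operators from the range of $P'$ to that of $P$, and put $Z_\pm=P(M^{\pm1}-1)P'$. The equation $\cA M=M^{-1}\cA'$ gives
$$
(e^\delta-1)(PP'+Z_+)=Z_--Z_+.
$$
We apply $\psi_t(\delta)$ to both sides, where
$$
\psi_t(x):=\frac{e^{itx}-1}{e^x-1}=\frac{e^{itx}-1}{\sinh x}-(e^{itx}-1)\mu(x).
$$
For $|t|\le1$ the first term on the right stays bounded in the Schwartz space. By Lemma \ref{lem:mult}, $\psi_t(\delta)$ has norm at most $C_p$ on $\gS_p$. Consequently
$$
\|P(e^{itL}e^{-itL'}-1)P'\|_p=\|(e^{it\delta}-1)(PP')\|_p\le2\|Z_+\|_p+C_p\|Z_--Z_+\|_p.
$$
Letting $n\to\infty$ and using \eqref{eq:M-1}, we obtain the lower bound in \eqref{eq:two-sided}. By subadditivity, $q(t)$ is finite for all $t$.
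\end{proof}

\section{Optimal bounds}\label{sec:bounds}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Sequences of singular values are indexed by $j\le\dim\gH$. We write $\Lambda=\frac12(L-L')$ for the off-diagonal part of $L$.

\medskip\noindent(i) Since $S$ and $\cJ$ preserve $D(L)$, there are increasing finite rank projections $P_\nu$ which commute with $S$ and $\cJ$ and whose ranges together form a core for $L$. Then $L_\nu=P_\nu LP_\nu$ converges to $L$ on this core, hence in the strong resolvent sense. Its off-diagonal part is $P_\nu\Lambda P_\nu$.

The Ando--Hiai inequality \cite{AH} states that, for Hermitian matrices $X$ and $Y$, the eigenvalues of $\log(e^X\#e^Y)$ are majorized by those of $(X+Y)/2$. Here $A\#B=A^{1/2}(A^{-1/2}BA^{-1/2})^{1/2}A^{1/2}$. By \eqref{eq:explicit}, $M_\nu=e^{-L_\nu}\#e^{L_\nu'}$ on the range of $P_\nu$, and $M_\nu=1$ on its complement. So the eigenvalues of $\log M_\nu$ are majorized by those of $-P_\nu\Lambda P_\nu$. The positive eigenvalues of a Hermitian off-diagonal matrix are the non-zero singular values of its block. Therefore $s(r_\nu)\prec_ws(\ell)$.

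In particular $\|M_\nu\|\le e^{\|\ell\|}$. By Lemma \ref{lem:approx}, $\cA$ is diagonalizable and $r_\nu\to r$ strongly. By \eqref{eq:KyFan}, $s(r)\prec_ws(\ell)$, which is \eqref{eq:maj1}.

\medskip\noindent(ii) For $-1\le s\le1$ let $\cA_s$ be defined by \eqref{eq:form} with $s\cG$ in place of $\cG$. Thus $\cA_1=\cA$ and $\cA_{-1}=\cA'$. In the polar decomposition $(1+s\cG)^{1/2}\cA_0^{1/2}=W_s\cA_s^{1/2}$, the factor $W_s$ is unitary. For $\lambda>0$ put
$$
\cG_s=W_s^*\,\cG(1+s\cG)^{-1}W_s,\qquad T_{s,\lambda}=\frac{\cA_s^{1/2}}{\cA_s+\lambda}.
$$
Then $\int_0^\infty T_{s,\lambda}^2\,d\lambda=1$. The resolvent $(\cA_s+\lambda)^{-1}$ is norm analytic in $s$, and the resolvent identity for forms gives
$$
-\partial_s(\cA_s+\lambda)^{-1}=\big(\cA_0^{1/2}(\cA_s+\lambda)^{-1}\big)^*\,\cG\,\cA_0^{1/2}(\cA_s+\lambda)^{-1}=T_{s,\lambda}\cG_sT_{s,\lambda}.
$$
The functions $x\mapsto\int_{1/n}^n\big((1+\lambda)^{-1}-(x+\lambda)^{-1}\big)d\lambda$ converge to $\log x$ and are dominated by $|\log x|$. Hence, for $f\in D(L)$ and $g\in D(L')$,
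\begin{equation}\label{eq:Lambda}
\langle Lf,g\rangle-\langle f,L'g\rangle=\int_{-1}^1\!\int_0^\infty\langle T_{s,\lambda}f,\cG_sT_{s,\lambda}g\rangle\,d\lambda\,ds.
\end{equation}
The right side is a bounded form. So $D(L)=D(L')$ and $\Lambda$ is bounded.

Let $g_j=s_j(G)$. Since $x\mapsto x/(1+sx)$ is increasing, the max-min values of $\cG_s$, counted from the top, are $g_j/(1+sg_j)$. Let $P$ be a projection of finite rank $n\le\dim\gH$ and put $P_s=\int_0^\infty T_{s,\lambda}PT_{s,\lambda}\,d\lambda$. Then $0\le P_s\le1$ and $\Tr P_s=n$, so the variational principle gives
\begin{equation}\label{eq:Ps}
\Tr(P_s\cG_s)\le\sum_{j\le n}\frac{g_j}{1+sg_j}.
\end{equation}
By \eqref{eq:Lambda},
$$
\Tr(P\Lambda)=\frac12\int_{-1}^1\Tr(P_s\cG_s)\,ds\le\sum_{j\le n}\artanh g_j.
$$
The supremum of the left side over $P$ is $\sum_{j\le n}s_j(\ell)$. This proves \eqref{eq:maj2}.

\medskip\noindent(iii) Let $x_j=s_j(r)$, $y_j=\artanh g_j$ and $\phi(x)=\sinh^2(x/2)$. The two sides of \eqref{eq:sharp} are $\sum\phi(x_j)$ and $\sum\phi(y_j)$. By strict convexity,
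$$
\phi(y_j)-\phi(x_j)=\phi'(x_j)(y_j-x_j)+d_j,
$$
where $d_j\ge0$ and $d_j=0$ only if $x_j=y_j$. We have $x\prec_wy$, and $\phi'(x_j)\ge0$ is non-increasing. Summation by parts gives $\sum_{j\le n}\phi'(x_j)(y_j-x_j)\ge0$ for all $n$. This proves \eqref{eq:sharp} and shows that equality is equivalent to $x=y$.

The commutation condition in the theorem says that $\cG$ commutes with $\cA_0$. If it holds, then $R=-\artanh\cG$ by Lemma \ref{lem:M}, so $x=y$.

Conversely, let $x=y$. Then $s(\ell)=y$ by (i) and (ii), and $\Lambda$ is compact. Fix $n$ with $g_n>g_{n+1}$, where $g_{n+1}=0$ if $n=\dim\gH$. Let $P$ and $Q$ be the spectral projections of $\Lambda$ and $\cG$ for their $n$ largest eigenvalues. For this $P$, equality holds in \eqref{eq:Ps} for almost every $s$.

The left side of \eqref{eq:Ps} is continuous in $s$, by dominated convergence with varying majorants. Indeed, $\langle f,T_{s,\lambda}\cG_sT_{s,\lambda}f\rangle$ is continuous in $s$. It is dominated by $(1-\|G\|)^{-1}\|T_{s,\lambda}f\|^2$, which is also continuous in $s$ and has constant integral over $\lambda$.

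Thus equality holds at $s=0$, where $\cG_0=\cG$. Because $g_n>g_{n+1}$, this forces $P_0=Q$. With $T_\lambda=T_{0,\lambda}$ we therefore have
$$
\int_0^\infty T_\lambda PT_\lambda\,d\lambda=Q,\qquad\int_0^\infty T_\lambda(1-P)T_\lambda\,d\lambda=1-Q.
$$
The integrands are non-negative, so $(1-Q)T_\lambda P=0=QT_\lambda(1-P)$. Hence $QT_\lambda=T_\lambda P$, and $QT_\lambda^2=T_\lambda PT_\lambda$ is self-adjoint. It follows that $Q$ commutes with $\int_1^\infty T_\lambda^2\,d\lambda=\cA_0(\cA_0+1)^{-1}$. So all spectral projections of $\cG$ for positive eigenvalues commute with $\cA_0$. Conjugation by $S$ gives the same for the negative eigenvalues, and therefore $\cG$ commutes with $\cA_0$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Each example is a direct sum of finite dimensional blocks $\cA_j$ of the form $\cA(a,u^Tau)$ from the Introduction. Multiplying a block by a positive number changes neither $M_j$ nor the singular values of $[S,\cA_j^{it}]$, so the sum can be made trace class. If the sum is diagonalizable, then by uniqueness $M$ commutes with the reflection in each summand, and $M=\bigoplus M_j$. Hence the sum is diagonalizable if and only if $\sup_j\|M_j\|<\infty$.

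Let $W$ be the $d\times d$ matrix with $W_{ij}=1/d$ for $i\ge j$ and $W_{ij}=0$ otherwise. Its singular values are well known:
\begin{equation}\label{eq:W}
s_n(W)=\Big(2d\sin\frac{(2n-1)\pi}{4d+2}\Big)^{-1}\ge\frac1{\pi n},\qquad1\le n\le d.
\end{equation}
For $q>1$ put $\alpha_i=q^{2i+1}$, $\beta_j=q^{2j}$ and $a_q=\diag(\alpha_i^2)\oplus\diag(\beta_j^2)$ on $\R^d\oplus\R^d$.

\medskip\noindent(i) We may assume $\eps_1\le1$. It suffices to find, for every sequence as in the statement, single blocks which obey the required bounds and have arbitrarily large $\|M\|$. Indeed, we can then choose the $j$-th block, with $\|M_j\|\ge j$, for the shifted sequence $(\eps_{n+N})_n$, where $N$ is the total size of the preceding blocks.

The construction is in the spirit of McIntosh's counterexample to Kato's square root problem \cite{McI}. Let $\kappa_n=\eps_{8n}/2$. Let $K$ be the real $d\times d$ matrix with the singular vectors of $W$ and the singular values $\kappa_1,\dots,\kappa_d$. Put
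$$
T=\begin{pmatrix}1&K\\0&1\end{pmatrix},\qquad A=a_q^{1/2}Ta_q^{1/2},\qquad m_0=a_q^{-1/2}|A|a_q^{-1/2}.
$$
Then $m_0a_qm_0=T^Ta_qT$ and $A+A^T>0$. For a matrix with positive definite Hermitian part, Kato's generalized Heinz inequality \cite{Kato} gives $\|A^{1/2}f\|\le C\||A|^{1/2}f\|$, where $A^{1/2}$ is the principal square root and $C$ is universal. Thus $\|A^{1/2}a_q^{-1/2}\|^2\le C\|m_0\|$.

The matrix $A^{1/2}$ is block triangular with diagonal part $a_q^{1/2}$. By squaring it, one finds that the upper right block of $A^{1/2}a_q^{-1/2}$ has entries $\frac{\alpha_i}{\alpha_i+\beta_j}K_{ij}$. As $q\to\infty$, the expectation of this block in the vector $d^{-1/2}(1,\dots,1)$ tends to
$$
\Tr(K^TW)=\sum_{n\le d}\kappa_ns_n(W)\ge\frac1\pi\sum_{n\le d}\frac{\kappa_n}n.
$$
The last sum diverges as $d\to\infty$, so $\|m_0\|$ can be made arbitrarily large.

It remains to replace $T$ by an orthogonal matrix. Let $H=(T+T^T)/2$, so that $1/2\le H\le3/2$, and write $T=H^{1/2}(1+Z)H^{1/2}$. Then $Z$ is antisymmetric and $s_{2n-1}(Z)\le\kappa_n$. Put
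$$
u=(1+Z)(1-Z^2)^{-1/2},\qquad X=(1-Z^2)^{1/4}H^{1/2},\qquad a=Xa_qX^T.
$$
The matrix $u$ is orthogonal, $s_n(u-1)\le s_n(Z)$, $\|X\|^2\le3$ and $T=X^TuX$. If $m>0$ solves $mam=u^Tau$, then $X^TmX$ solves the same equation as $m_0$. Hence $m_0=X^TmX$, and by \eqref{eq:ab} the block $\cA(a,u^Tau)$ has $\|M\|\ge\|m_0\|/3$. Finally,
$$
s_{8n-7}([S,\cA^{it}])=s_{4n-3}([u-1,a^{it}])\le2s_{2n-1}(u-1)\le\eps_{8n},
$$
which implies the required bounds.

\medskip\noindent(ii) Let $a=\diag(a_j)>0$, let $K$ be real and antisymmetric, and let $m(s)>0$ solve $m(s)\,a\,m(s)=e^{-sK}ae^{sK}$. Differentiating at $s=0$ gives
\begin{equation}\label{eq:mdot}
m(s)=1+s\dot m+O(s^2),\qquad\dot m_{jl}=\frac{a_j-a_l}{a_j+a_l}K_{jl}.
\end{equation}
Let $\varphi$ be the odd $2\pi$-periodic function equal to $\frac12\rho(\min\{\theta,\pi-\theta\})$ on $[0,\pi]$, and let $c_n$ be its sine coefficients. Since $\rho$ is subadditive, $|\varphi(\theta+t)-\varphi(\theta)|\le\rho(|t|)$. Let $K$ be the compression of multiplication by $i\varphi$ to the span of $e^{ij\theta}$, $1\le j\le d$. Thus $K_{jl}=-K_{lj}=c_{j-l}/2$ for $j>l$. With $a_j=e^j$, the group $a^{it}$ acts by translations, so $\|[K,a^{it}]\|\le\rho(|t|)$.

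Let $\lambda_d$ be the largest eigenvalue of $\dot m$. Testing on $d^{-1/2}(1,\dots,1)$, we find
$$
\lambda_d\ge\sum_{n<d}\Big(1-\frac nd\Big)c_n\tanh\frac n2
=\frac2\pi\int_0^\pi\varphi(\theta)\,\frac{d\sin\theta-\sin(d\theta)}{4d\sin^2(\theta/2)}\,{\rm d}\theta+O(1).
$$
The kernel is non-negative and tends to $\frac12\cot(\theta/2)$. By Fatou's lemma, $\lambda_d\to\infty$.

We now take tensor powers. Put $\widetilde a=a^{\otimes n}$ and $u=(e^{K/n})^{\otimes n}$. Telescoping and Duhamel's formula give
$$
\|[u,\widetilde a^{\,it}]\|\le n\|[e^{K/n},a^{it}]\|\le\|[K,a^{it}]\|\le\rho(|t|).
$$
For the block $\cA(\widetilde a,u^T\widetilde au)$, the matrix $m$ in \eqref{eq:ab} is $m(1/n)^{\otimes n}$. Its norm tends to $e^{\lambda_d}$ as $n\to\infty$. So there are blocks obeying the required bound with arbitrarily large $\|M\|$, and we take their direct sum.

\medskip\noindent(iii) Let $E$ be the $d\times d$ matrix with all entries $1/d$. Apply \eqref{eq:mdot} with $a=a_q$ and $K=\left(\begin{smallmatrix}0&E\\-E&0\end{smallmatrix}\right)$. As $q\to\infty$, the upper right block of $\dot m$ tends to $2W-E$. By \eqref{eq:W}, for each $j$ we can choose $d$ and $q$ with $\|\dot m\|_1>2^j$. For a large integer $n$ and $s=2^{-j}/n$, the block with $u=e^{sK}$ then satisfies
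$$
\|m(s)-1\|_1\ge1/n,\qquad\|[S,\cA^{it}]\|_1\le4\|u-1\|_1\le8\cdot2^{-j}/n.
$$
Take $n$ copies of this block, and sum over $j\ge1$. The resulting operator has $\|[S,\cA^{it}]\|_1\le8$, so it is diagonalizable by Theorem \ref{thm:main}(i). But $M-1\notin\gS_1$. Since \eqref{eq:M-1} also holds for $p=1$, we have $V\notin\gS_1$.

\medskip\noindent(iv) Take the direct sum of the blocks in \eqref{eq:example} with $\theta=\pi/4$ and with $\lambda$ running through the positive rationals. It is diagonalizable, and $s_n([S,\cA^{it}])=\sqrt2$ for all $n$ and all $t\ne0$. Adding the operator from (i) with $\eps_n=1$ as a further summand leaves these numbers unchanged and destroys diagonalizability.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
The operator $NM$ preserves $D(B^{1/2})$, and $\|B^{1/2}NMf\|\le\|B^{1/2}f\|$. Put $Q=M^{1/2}NM^{1/2}$. For $f\in D(B^{1/2})$, $g\in D(B^{-1/2})$ and $j\ge0$ we get
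$$
|\langle M^{-1/2}g,Q^jM^{1/2}f\rangle|=|\langle g,(NM)^jf\rangle|\le\|B^{-1/2}g\|\,\|B^{1/2}f\|.
$$
By expanding at infinity, we see that $\langle M^{-1/2}g,(z-Q)^{-1}M^{1/2}f\rangle$ extends analytically to $|z|>1$. By Stieltjes inversion, the corresponding complex spectral measure of $Q$ vanishes on $(1,\infty)$. The vectors $M^{1/2}f$ and $M^{-1/2}g$ range over dense sets. Hence $Q\le1$, that is, $N\le M^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mult}]
The map $\mu(\delta)$ depends continuously on $L_1$ and $L_2$ in norm. So we may assume that both have finite spectrum, with spectral projections $E_1(x)$ and $E_2(y)$. Then
$$
\mu(\delta)Y=\sum_{x,y}\mu(x-y)E_1(x)YE_2(y).
$$
In case (i) this equals $\int\widehat\mu(t)e^{itL_1}Ye^{-itL_2}dt$, and the bound follows.

For (ii) we use Macaev's theorem \cite[Chapter III]{GK}: for finitely many mutually orthogonal projections $E_i$ and $1<p<\infty$,
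$$
\Big\|\sum_{i<j}E_iYE_j\Big\|_p\le C\frac{p^2}{p-1}\|Y\|_p.
$$
Applied to the spectral projections of $L_1\oplus(L_2+c)$, it gives the same bound for $\sum_{x-y<c}E_1(x)YE_2(y)$, for each $c\in\R$. Since $\mu(x)=\mu(+\infty)+\int_x^\infty|\mu'(c)|\,dc$, the map $\mu(\delta)$ is a combination of these truncations and the identity with total weight at most $1$.
\end{proof}

\end{document}
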